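\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\del}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{A Complete Intersection Theorem for Hypergraphs with Minimum Positive Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le s\le k,t$ and $t\le r$. We determine, for every $n$, the maximum number of edges in an $n$-vertex $t$-intersecting $r$-graph in which each $(r-s)$-set lying in some edge lies in more than $\binom{k-1}{s}$ edges. Spiro showed that for very large $n$ the unique extremal hypergraph consists of the $r$-sets with at least $k-s+t$ vertices in a fixed set of size $2k-2s+t$. We prove that this holds as soon as $n>(r-t+1)\left(2+\frac{t-1}{k-s+1}\right)$, which is best possible whenever $r>k-s+t$. The main tool is a Kruskal--Katona type theorem for hypergraphs with large minimum positive codegree.
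\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a family $\cH$ of $r$-element sets, called edges, and it is \textit{$t$-intersecting} if every two of its edges share at least $t$ vertices. Erd\H{o}s, Ko, and Rado~\cite{EKR} proved that when $n$ is large, a largest $t$-intersecting $r$-graph on $n$ vertices consists of all $r$-sets through $t$ fixed vertices. For smaller $n$ one needs the following constructions.

\begin{defn}
An $r$-graph is an \textit{$(a,b)$-kernel system} if its edges are all the $r$-sets with at least $b$ vertices in some fixed set of $a$ vertices, called the \textit{kernel}. Given $n,r,t$ and $0\le i\le r-t$, we write $\cA_i$ for the $r$-uniform $(t+2i,t+i)$-kernel system on $[n]$ with kernel $[t+2i]$, and we put
\[n_i=(r-t+1)\left(2+\frac{t-1}{i+1}\right).\]
\end{defn}

Each $\cA_i$ is $t$-intersecting, and the complete intersection theorem of Ahlswede and Khachatrian says that one of them is always optimal.

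\begin{thm}[\cite{AK1}]\label{thm:AK}
Let $t\le r$ and $n>2r-t$. Every $n$-vertex $t$-intersecting $r$-graph has at most $\max_{0\le i\le r-t}|\cA_i|$ edges. If $t\ge 2$, then every $r$-graph attaining this bound is isomorphic to some $\cA_i$.
\end{thm}

Balogh, Lemons, and Palmer~\cite{BLP} asked what happens under a degree condition of the following kind.

\begin{defn}
The \textit{minimum positive $i$-degree} $\del_i^+(\cH)$ is the least number of edges containing $S$, taken over all $i$-sets $S$ which lie in at least one edge of $\cH$. If $\cH$ has no edges, then $\del_i^+(\cH)=\infty$.
\end{defn}

They proved the case $s=t=1$ of the next theorem, and the general case is due to Spiro.

\begin{thm}[\cite{BLP,Spiro}]\label{thm:old}
Let $1\le s\le k,t$ and $t\le r$, and let $n$ be sufficiently large in terms of $r$. Then every largest $n$-vertex $t$-intersecting $r$-graph $\cH$ with $\del_{r-s}^+(\cH)>\binom{k-1}{s}$ is a $(2k-2s+t,k-s+t)$-kernel system.
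\end{thm}

Both proofs use sunflowers and need $n$ to be very large. Spiro outlines a variant of his argument for $n$ of order about $r^{rs(k-s+t)}$, and suggests that about $r^{s(k-s+t)}$ might be enough for small $k$. More is known when $s=t=1$. Balogh, Lemons, and Palmer gave bounds polynomial in $r$ for $k\le 3$. Frankl and Wang~\cite{FW1,FW2} obtained the extremal number for $n\ge 28r$ when $k=2$, for $n\ge 2(k+1)^kr\binom{2r-1}{r}/\binom{2k-1}{k}$ when $4\le k<r$, and for all $n$ when $k=r$ or $(r,k)=(3,2)$.

We solve the problem for all values of the parameters in Theorem~\ref{thm:old} and all $n$.

\begin{thm}\label{thm:main}
Let $1\le s\le k,t$, put $d=k-s$, and let $r\ge t+d$ and $n>2r-t$. If $\cH$ is a largest $n$-vertex $t$-intersecting $r$-graph with $\del_{r-s}^+(\cH)>\binom{k-1}{s}$, then
\[|\cH|=\max_{d\le i\le r-t}|\cA_i|,\]
and unless $t=1$ and $n=2r$, the hypergraph $\cH$ is isomorphic to some $\cA_i$ with $i\ge d$. Moreover, $\cH$ is a $(2k-2s+t,k-s+t)$-kernel system whenever
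\[n>n_d=(r-t+1)\left(2+\frac{t-1}{k-s+1}\right).\]
\end{thm}

Thus the only effect of the degree condition on Theorem~\ref{thm:AK} is to remove $\cA_0,\ldots,\cA_{d-1}$ from the list of candidates. The bound $n>n_d$ is best possible whenever $r>t+d$, because for $2r-t<n\le n_d$ the hypergraph $\cA_{d+1}$ satisfies the hypothesis and has at least as many edges as $\cA_d$; see Lemma~\ref{lem:kernel}. When $k=s$ the degree condition is vacuous and $n_d$ is the exact Erd\H{o}s--Ko--Rado threshold $(t+1)(r-t+1)$. When $s=t=1$ we get the theorem of Balogh, Lemons, and Palmer for all $n>2r$.

The values of $r$ and $n$ left out of Theorem~\ref{thm:main} are degenerate. If $t\le r<t+d$, then only the empty hypergraph satisfies the hypothesis, by \cite[Lemma 2.1]{Spiro}. If $r\le n\le 2r-t$, then every $r$-graph is $t$-intersecting, and the complete one has the largest possible degrees $\binom{n-r+s}{s}$. In this case the extremal hypergraph is complete if $n\ge r+d$ and empty otherwise.

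\section{Proof of Theorem~\ref{thm:main}}

We write $F+x$ for $F\cup\{x\}$ and $F-x$ for $F\sm\{x\}$. For a $q$-graph $\cG$ on a given vertex set, the \textit{shadow} $\pa\cG$ consists of the $(q-1)$-sets contained in an edge, and the \textit{upper shadow} $\nabla\cG$ consists of the $(q+1)$-sets containing an edge. Their iterates are denoted by $\pa^j$ and $\nabla^j$.

Our plan follows Daykin's derivation~\cite{Daykin} of the Erd\H{o}s--Ko--Rado theorem from the Kruskal--Katona theorem. No edge of a $t$-intersecting $r$-graph $\cH$ is the complement of an $(n-r)$-set containing a member of $\cG=\pa^{t-1}\cH$, so it is enough to show that there are many such sets. Proposition~\ref{prop:lower} shows that $\cG$ is large when $\cH$ is, using only the intersection condition. Proposition~\ref{prop:upper} shows that the upper shadows of $\cG$ are then large, using only the degree condition. This separation lets us use shifting, which does not preserve minimum positive degrees.

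We start with the constructions. A direct calculation gives
\begin{equation}\label{eq:threshold}
(i+1)(n-r-i-1)-(t+i)(r-t-i)=(i+1)(n-n_i).
\end{equation}

\begin{lem}\label{lem:kernel}
Let $1\le s\le t\le r$ and $n>2r-t$. Then $\del_{r-s}^+(\cA_i)\ge\binom{i+s}{s}$ for $0\le i\le r-t$, and $|\cA_i|-|\cA_{i+1}|$ has the same sign as $n-n_i$ for $0\le i<r-t$.
\end{lem}
\begin{proof}
An $(r-s)$-set $S$ inside an edge of $\cA_i$ misses at most $i+s$ kernel vertices. Since $n-r\ge i$, there is an $(i+s)$-set $Z$ disjoint from $S$ which contains all of them. Adding any $s$ vertices of $Z$ to $S$ gives an edge, which proves the first statement. Next, counting $\cA_i\sm\cA_{i+1}$ and $\cA_{i+1}\sm\cA_i$ gives
\[|\cA_i|-|\cA_{i+1}|=\binom{t+2i}{i}\binom{n-t-2i-2}{r-t-i}-\binom{t+2i}{i+1}\binom{n-t-2i-2}{r-t-i-1}.\]
The ratio of the two products is $\frac{(i+1)(n-r-i-1)}{(t+i)(r-t-i)}$, so the second statement follows from \eqref{eq:threshold}.
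\end{proof}

Positive codegree conditions pass to both kinds of shadow.

\begin{lem}\label{lem:basic}
Let $q,c\ge 1$ and let $\cG$ be an $n$-vertex $q$-graph with $\del_{q-1}^+(\cG)\ge c$.
\begin{itemize}
\item[(a)] If $q\ge 2$, then $\del_{q-2}^+(\pa\cG)\ge c+1$.
\item[(b)] If $n\ge q+c$, then $\del_q^+(\nabla\cG)\ge c$.
\item[(c)] If $\cG$ is non-empty, then $|\cG|\ge\binom{q+c-1}{q}$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), let $S$ be a $(q-2)$-set with $S+x\in\pa\cG$. There are at least $c$ vertices $y\notin S+x$ with $S+x+y\in\cG$, and each has $S+y\in\pa\cG$.

For (b), let $X$ be a $q$-set inside a member of $\nabla\cG$. If $X\in\cG$, then $X$ lies in $n-q\ge c$ members of $\nabla\cG$. Otherwise $X$ contains some $S\in\pa\cG$. Each of the at least $c$ vertices $y$ with $S+y\in\cG$ lies outside $X$ and has $X+y\in\nabla\cG$.

Part (c) is clear for $q=1$. For $q\ge 2$, double counting, (a), and induction give $|\cG|\ge\frac cq|\pa\cG|\ge\frac cq\binom{q+c-1}{q-1}=\binom{q+c-1}{q}$.
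\end{proof}

Our main tool says that, subject to a positive codegree condition, kernel systems have the smallest upper shadows.

\begin{prop}\label{prop:upper}
Let $c\ge 1$, $1\le a\le q$, and $n>q+c$. Let $\cG$ and $\cK$ be $n$-vertex $q$-graphs such that $\del_{q-1}^+(\cG)\ge c$ and $\cK$ is an $(a+c-1,a)$-kernel system. If $|\cG|\ge|\cK|$, then $|\nabla\cG|\ge|\nabla\cK|$, with equality only if $\cG$ is isomorphic to $\cK$.
\end{prop}

We bound the upper shadow one vertex at a time, as in Keevash's proof~\cite{Keevash} of the Lov\'asz form of the Kruskal--Katona theorem. For the induction we need a bound for every value of $|\cG|$, and we get one by linear interpolation.

Fix integers $z>c\ge 1$. For integers $q\ge 0$ and $0\le a\le q+1$, let $f_q(a)$ and $g_q(a)$ be the numbers of $q$-subsets and of $(q+1)$-subsets of $[q+z]$ with at least $a$ elements in $[a+c-1]$. Extend $f_q$ and $g_q$ linearly between consecutive integers, and let them be constant on $[-1,0]$. For integers $0\le a\le q$ we have
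\begin{align*}
f_q(a)-f_q(a+1)&=\binom{a+c-1}{a}\binom{q-a+z-c}{q-a}>0,\\
g_q(a)-g_q(a+1)&=\binom{a+c-1}{a}\binom{q-a+z-c}{q-a+1}=\frac{z-c}{q+1-a}\big(f_q(a)-f_q(a+1)\big).
\end{align*}
Since $f_q(q+1)=0$, the rule $\phi_q(f_q(\alpha))=g_q(\alpha)$ defines a piecewise linear function $\phi_q$ on $[0,\binom{q+z}{q}]$. It is concave, all of its slopes are at least $(z-c)/(q+1)>0$, and its slope changes at each of $f_q(1),\ldots,f_q(q)$.

\begin{lem}\label{lem:interp}
Let $\cG$ be a non-empty $q$-graph on $n=q+z$ vertices, with $\del_{q-1}^+(\cG)\ge c$ if $q\ge 1$. Then $|\nabla\cG|\ge\phi_q(|\cG|)$, with equality only if $\cG$ is an $(a+c-1,a)$-kernel system for some integer $0\le a\le q$.
\end{lem}
\begin{proof}
We use induction on $q$. The statement holds when $\cG$ is complete (with $a=0$), and this includes the case $q=0$. So assume that $q\ge 1$ and that $\cG$ is not complete, and write $f,g,\phi$ for $f_{q-1},g_{q-1},\phi_{q-1}$. By Lemma~\ref{lem:basic}(c) we have $|\cG|\ge f_q(q)$, so $|\cG|=f_q(\alpha)$ for some real $0<\alpha\le q$. Put $a=\lfloor\alpha\rfloor$, $m=a+c-1$, and $\cU=\nabla\cG$. We must show that $|\cU|\ge g_q(\alpha)$.

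For a vertex $x$, let $\cG_x=\{E-x:x\in E\in\cG\}$ be its link, viewed on the other $n-1$ vertices, and let $\deg x=|\cG_x|$. Define $\cU_x$ in the same way. Then $\cU_x$ is the union of $\nabla\cG_x$ and the set of edges of $\cG$ avoiding $x$. Links inherit the codegree condition, so by induction
\begin{equation}\label{eq:two}
|\cU_x|\ge|\cG|-\deg x,\qquad\text{and}\qquad|\cU_x|\ge|\nabla\cG_x|\ge\phi(\deg x)\ \text{ if }\deg x>0.
\end{equation}

Now count the pairs $(X,y)$ with $X\in\cU_x$, $y\notin X+x$, and $X+y\in\cU$. If $X\in\cG$, then there are $z-1$ choices for $y$, and otherwise there are at least $c-1$ by Lemma~\ref{lem:basic}(b). Each member of $\cU$ avoiding $x$ arises from at most $q+1$ pairs. Hence $(q+1)(|\cU|-|\cU_x|)\ge(c-1)|\cU_x|+(z-c)(|\cG|-\deg x)$, that is,
\begin{equation}\label{eq:one}
(q+1)|\cU|\ge(q+c)|\cU_x|+(z-c)(|\cG|-\deg x).
\end{equation}

We will compare these bounds with the identities
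\begin{align}
f_q(\alpha)&=f(\alpha)+g(\alpha),\label{id:1}\\
qf_q(\alpha)&=mf(\alpha-1)+f(a)+(n-m-1)f(\alpha),\label{id:2}\\
(q+1)g_q(\alpha)&=mg(\alpha-1)+g(a)+(n-m-1)g(\alpha),\label{id:3}\\
(q+1)g_q(\alpha)&=(q+c)g(\alpha-1)+(z-c)\big(f_q(\alpha)-f(\alpha-1)\big).\label{id:4}
\end{align}
To verify them for an integer $\alpha=a\in[0,q]$, consider an $(m,a)$-kernel system. Its kernel vertices have degree $f(a-1)$, and its other vertices have degree $f(a)$ and are avoided by $g(a)$ edges. In its upper shadow these two degrees are $g(a-1)$ and $g(a)$. This gives \eqref{id:1}--\eqref{id:3}. Identity \eqref{id:4} holds because every step in the count leading to \eqref{eq:one} is exact when $x$ is a kernel vertex, or any vertex if $a=0$. For non-integer $\alpha$, add the identities for $a$ and $a+1$ with weights $a+1-\alpha$ and $\alpha-a$.

Suppose first that some vertex has $\deg x>f(\alpha-1)$. The function $(q+c)\phi(u)-(z-c)u$ is strictly increasing, as the slopes of $\phi$ are at least $(z-c)/q$. So \eqref{eq:two}, \eqref{eq:one}, and \eqref{id:4} give $|\cU|>g_q(\alpha)$.

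We may therefore assume that all degrees are at most $f(\alpha-1)$. Put $u_x=\max\{\deg x,f(\alpha)\}$. We have $|\cU_x|\ge\phi(u_x)$ for every $x$. Indeed, if $\deg x>f(\alpha)$ this is the second bound in \eqref{eq:two}, and otherwise the first bound and \eqref{id:1} give $|\cU_x|\ge g(\alpha)=\phi(f(\alpha))$. The $n$ numbers $u_x$ lie in the interval $[f(\alpha),f(\alpha-1)]$, which contains $f(a)$, and their sum is at least $q|\cG|$, the quantity in \eqref{id:2}. For a fixed sum, the sum of the values of a concave function is minimized by placing all but at most one of the numbers at the ends of the interval. As $\phi$ is also increasing, we get
\begin{equation}\label{eq:concave}
(q+1)|\cU|=\sum_x|\cU_x|\ge\sum_x\phi(u_x)\ge mg(\alpha-1)+g(a)+(n-m-1)g(\alpha).
\end{equation}
By \eqref{id:3}, this is the desired inequality.

Suppose that equality holds. Since $\phi$ is strictly increasing, we have $u_x=\deg x$ for all $x$, and so every non-empty link attains equality in the inductive bound. As $f(q)=0$, it follows that every degree is $f(j)$ for some integer $j$.

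If $\alpha$ is not an integer, then all degrees must equal $f(a)$. Then $a\ge 1$, because $\cG$ is not complete, and $a\le q-1$. So the slope of $\phi$ changes at $f(a)$, which lies strictly between $f(\alpha)$ and $f(\alpha-1)$. Since $m\ge 1$, this makes the last inequality in \eqref{eq:concave} strict, a contradiction.

Hence $\alpha=a\ge 1$ and every degree is $f(a)$ or $f(a-1)$. By \eqref{id:2}, the set $X$ of vertices of degree $f(a-1)$ has size $m$. Thus $\cG$ has the same size and the same value of $\sum_E|E\cap X|$ as the $(m,a)$-kernel system with kernel $X$. This kernel system is the only $q$-graph of its size which maximizes the sum, so it equals $\cG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $z=n-q$. Then $|\cK|=f_q(a)$ and $|\nabla\cK|=g_q(a)$, so Lemma~\ref{lem:interp} gives $|\nabla\cG|\ge\phi_q(|\cG|)\ge\phi_q(|\cK|)=|\nabla\cK|$. If equality holds, then $|\cG|=f_q(a)$ and $\cG$ is one of the kernel systems in the lemma, necessarily the one with parameter $a$.
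\end{proof}

We now turn to the shadow of $\cH$. Lower bounds on the shadows of $t$-intersecting hypergraphs go back to Katona~\cite{Katona}, and were refined by Frankl and Katona~\cite{FK} and by Liu and Mubayi~\cite{LM}. We need a bound which is exact for $\cA_d$.

\begin{prop}\label{prop:lower}
Let $0\le d\le r-t$ and $n>n_d$. If $\cH$ is an $n$-vertex $t$-intersecting $r$-graph with $|\cH|\ge|\cA_d|$, then $|\pa^{t-1}\cH|\ge|\pa^{t-1}\cA_d|$.
\end{prop}

The proof adapts the generating set method~\cite{AK1} and the pushing-pulling method~\cite{AK2} of Ahlswede and Khachatrian so as to keep track of the shadow. Recall that a hypergraph on $[n]$ is \textit{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. Shadows of shifted hypergraphs are shifted. For every $t$-intersecting $r$-graph there is a shifted $t$-intersecting $r$-graph with the same number of edges and no larger $(t-1)$-fold shadow; see \cite{EKR,Katona} or the survey~\cite{Frankl}. We also note that $\pa^{t-1}\cA_d$ is the $(r-t+1)$-uniform $(t+2d,d+1)$-kernel system with kernel $[t+2d]$.

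\begin{proof}
There is nothing to prove if $t=1$, so let $t\ge 2$. Note that $n>n_d\ge 2r-t+1$. For $0\le i\le r-t$ define
\[\sigma_i=\frac{t+i}{i+1},\qquad\tau_i=\frac{r-t-i}{n-r-i-1},\qquad\lambda_i=\frac{1-\sigma_i\tau_i}{\sigma_i-\tau_i}.\]
Both $\sigma_i$ and $\tau_i$ strictly decrease with $i$, and $\sigma_i>1>\tau_i\ge 0$. In this range $(1-\sigma\tau)/(\sigma-\tau)$ is strictly decreasing in each variable, so $\lambda_0<\cdots<\lambda_{r-t}=(r-t+1)/r$. Also $\lambda_d>0$ by \eqref{eq:threshold}. We can therefore fix $\lambda>0$ such that
\[\lambda_i<\lambda\ \text{ for }i<d,\qquad\lambda<\lambda_i\ \text{ for }i\ge d.\]

It suffices to show that $\cA_d$ maximizes $\Psi(\cH):=|\cH|-\lambda|\pa^{t-1}\cH|$ among $t$-intersecting $r$-graphs on $[n]$. From now on, let $\cH$ be a maximizer of $\Psi$ with as few edges as possible. We may assume that $\cH$ is shifted, and we will prove that $\cH=\cA_d$. Put $\cG=\pa^{t-1}\cH$ and $V=[2r-t+1]$.

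\begin{claim}\label{cl:dual}
For every $r$-set $F\sub V$, exactly one of $F\in\cH$ and $V\sm F\in\cG$ holds.
\end{claim}
\begin{proof}
They cannot both hold, since every edge of $\cH$ meets every member of $\cG$. Let $\cW$ be the family of $r$-sets $F\sub V$ for which neither holds. Each $F\in\cW$ shares at least $t$ vertices with each edge of $\cH$. Otherwise some member of $\cG$ would be disjoint from $F$, and then $V\sm F\in\cG$ because $\cG$ is shifted.

For $x\in V$ let $\cH^x=\cH\cup\{F\in\cW:x\notin F\}$. Any two $r$-subsets of $V-x$ share at least $t$ vertices, so $\cH^x$ is $t$-intersecting. Suppose $E\in\pa^{t-1}\cH^x\sm\cG$, say $E\sub F\in\cW$ with $x\notin F$. Then $V\sm E$ meets $F$ in only $t-1$ vertices, so it is not in $\cH$. Hence $V\sm E$ is a member of $\cW$ containing $x$. For a uniformly random $x\in V$, the expectation of $\Psi(\cH^x)-\Psi(\cH)$ is therefore at least
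\[|\cW|\cdot\frac{(r-t+1)-\lambda r}{2r-t+1}.\]
Since $\lambda<\lambda_{r-t}$, the maximality of $\Psi(\cH)$ forces $\cW=\emptyset$.
\end{proof}

We will show that $\cH$ is symmetric on an initial and a final interval of $[n]$. Say that $\cH$ is \textit{symmetric on} a set if it is invariant under all permutations of that set. Let $J$ be an interval and $v\in J$ a vertex such that $\cH$, and hence $\cG$, is symmetric on $J-v$, and such that one of the following holds:
\begin{itemize}
\item[(L)] $J=[\ell+1]$ and $v=\ell+1$;
\item[(R)] $J=[m,n]$ and $v=m$.
\end{itemize}
The \textit{trace} of a set $F$ is $F\sm J$, and its \textit{orbit} consists of all sets with the same size and trace. Call a set \textit{early} if it avoids $v$ in case (L), or contains $v$ in case (R), and call it \textit{late} otherwise. By shiftedness and symmetry, each orbit of $r$-sets is contained in $\cH$, is disjoint from $\cH$, or is \textit{split}, meaning that it has both early and late members and exactly the early ones are in $\cH$. The same applies to $\cG$ and orbits of $(r-t+1)$-sets. If $\cH$ has no split orbit, then it is symmetric on $J$.

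The \textit{type} of the orbit of an $r$-set $F$ is $|F\cap J|$. The type of the orbit of an $(r-t+1)$-set $E$ is $|E\cap J|+t-1$ in case (L), and $|E\cap J|$ in case (R). For an integer $b$ put
\[b^*=\ell+t-b\ \text{ in case (L)},\qquad b^*=2r-t+2-m-b\ \text{ in case (R)}.\]

\begin{claim}\label{cl:orbits}
The following hold in both cases.
\begin{itemize}
\item[(a)] If $F$ lies in a split orbit of $\cH$ and $E\sub F$ has size $r-t+1$, then the orbit of $E$ is either contained in $\cG$, or is split and has the same type as the orbit of $F$.
\item[(b)] If the orbits of two $r$-sets $F,F'$ both meet $\cH$ and $|F\cap F'|<t$, then both orbits are split, and their types are $b$ and $b^*$ for some $b$. Their traces are disjoint in case (L), and have union $[m-1]$ in case (R).
\end{itemize}
\end{claim}
\begin{proof}
For (a), after permuting $J$ we may assume $F\in\cH$, so that $E\in\cG$. Suppose the two types differ. In case (L) there is a vertex $w\in F\sm E$ outside $J$. Then $F-w+v$ is a late edge of $\cH$, so its whole orbit lies in $\cH$. As it contains $E$, the orbit of $E$ lies in $\cG$. In case (R) there is a vertex of $F\sm E$ in $J$, and after permuting $J$ we may assume it is $v$. Then $F$ is early and $E$ is a late member of $\cG$, so again the orbit of $E$ lies in $\cG$.

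For (b), we may assume $F\notin\cH$, so $F$ is a late member of a split orbit. If the same is true of $F'$, then we can make $F'$ early by exchanging $v$ with another vertex of $J$, and this does not increase $|F\cap F'|$. So we may also assume $F'\in\cH$.

In case (L), the set $F_y=F-v+y$ is in $\cH$ for each $y\in J\sm F$, and there is at least one such $y$. From $|F_y\cap F'|\ge t$ we get $|F\cap F'|=t-1$, $v\notin F'$, and $y\in F'$. In particular $J\sub F\cup F'$. For any $w\in F\cap F'$, the set $F'-w+v$ meets $F_y$ in $t-1$ vertices, so it is not in $\cH$, and shiftedness gives $w\in J$. Thus the traces are disjoint and the types sum to $|J|+t-1=\ell+t$. Such a $w$ exists since $t\ge 2$, so the orbit of $F'$ is split.

In case (R), the set $F_y=F-y+v$ is in $\cH$ for each $y\in J\cap F$, and there is at least one such $y$. Now we get $|F\cap F'|=t-1$, $v\in F'$, and $y\notin F'$. In particular $F\cap F'\cap J=\emptyset$. For any $w\notin F\cup F'$, the set $F'-v+w$ meets $F_y$ in $t-1$ vertices, so it is not in $\cH$, and shiftedness gives $w\in J$. Thus the traces cover $[m-1]$ and the types sum to $|F\cup F'|-(m-1)=2r-t+2-m$. Such a $w$ exists since $n>2r-t+1$, so the orbit of $F'$ is split.
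\end{proof}

To \textit{fill} an orbit is to add all of its members, and to \textit{empty} it is to remove all of them. We consider three moves, each applied to $\cH$ and $\cG$ simultaneously.
\begin{itemize}
\item[(1)] Empty the split orbits of type $b$.
\item[(2)] If $b\ne b^*$, fill the split orbits of type $b$ and empty those of type $b^*$.
\item[(3)] If $b=b^*$, choose a vertex $x\notin J$. Among the split orbits of type $b$, fill those whose trace contains $x$ in case (L), or avoids $x$ in case (R), and empty the others.
\end{itemize}
Let $\cH',\cG'$ be the result of one move. Claim~\ref{cl:orbits}(b) shows that $\cH'$ is $t$-intersecting, and Claim~\ref{cl:orbits}(a) shows that $\pa^{t-1}\cH'\sub\cG'$. For move (3) we use here that if $E\sub F$ have orbits of the same type, then their traces are equal in case (L) and nested in case (R). Consequently $\Psi(\cH')\ge|\cH'|-\lambda|\cG'|$. By the choice of $\cH$, no move increases the quantity $|\cH|-\lambda|\cG|$, and a move which reduces $|\cH|$ strictly decreases it.

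Let $\alpha_b$ and $\beta_b$ be the numbers of split orbits of type $b$ in $\cH$ and in $\cG$. Emptying all of them decreases $|\cH|-\lambda|\cG|$ by an amount $P_b$, and filling all of them increases it by an amount $Q_b$. Counting early and late sets gives
\begin{align*}
&\text{(L)}&P_b&=\alpha_b\binom{\ell}{b}-\lambda\beta_b\binom{\ell}{b-t+1},&Q_b&=\alpha_b\binom{\ell}{b-1}-\lambda\beta_b\binom{\ell}{b-t},\\
&\text{(R)}&P_b&=(\alpha_b-\lambda\beta_b)\binom{n-m}{b-1},&Q_b&=(\alpha_b-\lambda\beta_b)\binom{n-m}{b}.
\end{align*}

\begin{claim}\label{cl:middle}
If $\alpha_b>0$, then $b=b^*$.
\end{claim}
\begin{proof}
Whenever $\alpha_b>0$ we have $0<b<|J|$, and $P_b>0$ by move (1). We also have $Q_b\ge\gamma_bP_b$, where $\gamma_b=b/(|J|-b)$ in case (L) and $\gamma_b=(|J|-b)/b$ in case (R). This is an equality in case (R), and in case (L) it follows from $\binom{\ell}{b-1}=\gamma_b\binom{\ell}{b}$ and $\binom{\ell}{b-t}\le\gamma_b\binom{\ell}{b-t+1}$.

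Suppose $\alpha_b>0$ and $b\ne b^*$. Move (2) gives $P_{b^*}\ge Q_b>0$, so $\alpha_{b^*}>0$, and in the same way $P_b\ge Q_{b^*}$. Hence $P_b\ge\gamma_b\gamma_{b^*}P_b$. But $b+b^*>|J|$ in case (L) because $t\ge 2$, and $b+b^*<|J|$ in case (R) because $n>2r-t+1$. Either way $\gamma_b\gamma_{b^*}>1$, a contradiction.
\end{proof}

\begin{claim}\label{cl:left}
The hypergraph $\cH$ is symmetric on $[t+2d]$.
\end{claim}
\begin{proof}
Take the largest $\ell$ such that $\cH$ is symmetric on $[\ell]$, and suppose $\ell<t+2d$. Then $\cH$ has a split orbit in case (L). Its type $b$ satisfies $b\le\ell$, and $2b=\ell+t$ by Claim~\ref{cl:middle}. So $\ell=t+2i$ and $b=t+i$ for some $0\le i<d$.

We first show that $\beta_b\ge\alpha_b$. Let $X$ be the trace of a split orbit of $\cH$ of type $b$. The orbit of $E=[i]\cup\{v\}\cup X$ has type $b$ and meets $\cG$. If $E$ were in $\cG$, then by shiftedness $E$ together with its $t-1$ smallest non-elements would be an edge of $\cH$. This set is $[t+i-1]\cup\{v\}\cup X$, a late member of the split orbit we started with. So $E\notin\cG$, and $X$ is also the trace of a split orbit of $\cG$.

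Apply move (3) with a uniformly random $x\notin J$. All traces of type $b$ have size $r-t-i$, so each split orbit of this type is filled with probability $\frac{r-t-i}{n-t-2i-1}=\frac{\tau_i}{1+\tau_i}$. We have $P_b=\binom{\ell}{i}(\alpha_b-\lambda\sigma_i\beta_b)$ and $Q_b=\binom{\ell}{i}(\sigma_i\alpha_b-\lambda\beta_b)$. The expected change in $|\cH|-\lambda|\cG|$ is therefore
\[\frac{\tau_iQ_b-P_b}{1+\tau_i}=\binom{\ell}{i}\frac{\sigma_i-\tau_i}{1+\tau_i}\,(\lambda\beta_b-\lambda_i\alpha_b).\]
This is positive since $\lambda>\max\{0,\lambda_i\}$ and $\beta_b\ge\alpha_b>0$, a contradiction.
\end{proof}

\begin{claim}\label{cl:right}
The hypergraph $\cH$ is symmetric on $[t+2d+1,n]$.
\end{claim}
\begin{proof}
Take the smallest $m$ such that $\cH$ is symmetric on $[m+1,n]$, and suppose $m>t+2d$. Then $\cH$ has a split orbit in case (R). Its type $b$ satisfies $b\ge 1$, and $2b=2r-t+2-m$ by Claim~\ref{cl:middle}. So $m=t+2i+2$ and $b=r-t-i$ for some $d\le i<r-t$.

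This time we show that $\beta_b\le\alpha_b$. The set $V\cap J$ has $2b$ elements, so we can partition it into $b$-sets $B$ and $B'$ with $v\in B$. Let $Y$ be the trace of a split orbit of $\cG$ of type $b$, and let $X=[m-1]\sm Y$. Then $Y\cup B\in\cG$ and $Y\cup B'\notin\cG$, so Claim~\ref{cl:dual} gives $X\cup B'\notin\cH$ and $X\cup B\in\cH$. Thus $X$ is the trace of a split orbit of $\cH$ of type $b$.

Apply move (3) with a uniformly random $x\in[m-1]$. Traces of type $b$ have size $t+i$ for $\cH$ and $i+1$ for $\cG$, and $m-1=t+2i+1$. So the corresponding split orbits are filled with probability $\frac{1}{1+\sigma_i}$ and $\frac{\sigma_i}{1+\sigma_i}$, respectively. Each has $C=\binom{n-m}{b}>0$ late members and $\binom{n-m}{b-1}=\tau_iC$ early members. The expected change in $|\cH|-\lambda|\cG|$ is therefore
\[\alpha_bC\,\frac{1-\sigma_i\tau_i}{1+\sigma_i}-\lambda\beta_bC\,\frac{\sigma_i-\tau_i}{1+\sigma_i}=C\,\frac{\sigma_i-\tau_i}{1+\sigma_i}\,(\lambda_i\alpha_b-\lambda\beta_b).\]
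This is positive since $\lambda_i>\lambda>0$, $\alpha_b\ge\beta_b$, and $\alpha_b>0$, a contradiction.
\end{proof}

By Claims~\ref{cl:left} and~\ref{cl:right} and shiftedness, $\cH$ is a (possibly empty) kernel system with kernel $[t+2d]$. The set $V$ has $2(r-t-d)+1$ vertices outside the kernel, so it contains $r$-sets $F$ and $F'$ with exactly $t+d$ and $t+d-1$ kernel vertices, respectively. If $F\notin\cH$, then every member of $\cG$ has at least $d+2$ kernel vertices while $V\sm F$ has only $d$, contradicting Claim~\ref{cl:dual}. Thus $F\in\cH$, and so $\cA_d\sub\cH$. It follows that $V\sm F'\in\pa^{t-1}\cA_d\sub\cG$, so $F'\notin\cH$. Hence $\cH=\cA_d$.
\end{proof}

It remains to put the two propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kernel}, each $\cA_i$ with $i\ge d$ has $\del_{r-s}^+(\cA_i)\ge\binom{k}{s}>\binom{k-1}{s}$. Hence
\begin{equation}\label{eq:lb}
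|\cH|\ge\max_{d\le i\le r-t}|\cA_i|.
\end{equation}

Suppose first that $n\le n_d$. For $i<d$ we have $n_i\ge n_d$, with strict inequality if $t\ge 2$. So Lemma~\ref{lem:kernel} gives $|\cA_0|\le\cdots\le|\cA_d|$, with strict inequalities if $t\ge 2$. The result now follows from \eqref{eq:lb} and Theorem~\ref{thm:AK}, noting that $t=1$ forces $n=2r$ in this range.

Now let $n>n_d$. By \eqref{eq:lb}, it is enough to show that $\cH$ is isomorphic to $\cA_d$. Put $\cG=\pa^{t-1}\cH$ and $\cK=\pa^{t-1}\cA_d$. Proposition~\ref{prop:lower} and \eqref{eq:lb} give $|\cG|\ge|\cK|$.

If an $(r-s)$-set lies in an edge of $\cH$, then more than $\binom{k-1}{s}$ sets of size $s$ complete it to an edge, and together these cover at least $k$ vertices. This means that $\del_{r-s}^+(\pa^{s-1}\cH)\ge k$. Applying Lemma~\ref{lem:basic}(a) $t-s$ times, we get
\begin{equation}\label{eq:weak}
\del_{r-t}^+(\cG)\ge k+t-s=t+d.
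\end{equation}

Let $c=t+d$, $a=d+1$, and $j=n-2r+t-1\ge 1$. Then $\cK,\nabla\cK,\ldots,\nabla^j\cK$ are $(a+c-1,a)$-kernel systems of uniformities $r-t+1,\ldots,n-r$. For each $q$ with $r-t+1\le q<n-r$ we have $a\le q$ and $n-q>r\ge c$. We may thus apply Proposition~\ref{prop:upper} $j$ times, with Lemma~\ref{lem:basic}(b) supplying the codegree condition at each step. This gives $|\nabla^j\cG|\ge|\nabla^j\cK|$, with equality only if $\cG$ is isomorphic to $\cK$.

Every edge of $\cH$ meets every member of $\cG$, so the complements of the members of $\nabla^j\cG$ are $r$-sets outside $\cH$. The complements of the members of $\nabla^j\cK$ are exactly the $r$-sets outside $\cA_d$. Therefore
\[|\cH|\le\binom nr-|\nabla^j\cG|\le\binom nr-|\nabla^j\cK|=|\cA_d|.\]
By \eqref{eq:lb} equality holds throughout, so after relabeling the vertices we have $\cG=\cK$. Every $(r-t+1)$-subset of an edge of $\cH$ now has at least $d+1$ vertices in $[t+2d]$, so the edge itself has at least $t+d$. Thus $\cH\sub\cA_d$, and hence $\cH=\cA_d$.
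\end{proof}

The degree condition entered the upper bound only through \eqref{eq:weak}. So Theorem~\ref{thm:main} remains true under the weaker assumption that for every $(r-t)$-set $S$ lying in an edge, the edges through $S$ cover at least $t+d$ vertices outside $S$.

When $t=1$ and $n=2r$ we have determined the maximum size but not the extremal hypergraphs, and these need not be kernel systems. For example, Frankl and Wang~\cite{FW2} point out that the $2$-$(6,3,2)$ design is extremal for $r=3$ and $k=2$. Like Theorem~\ref{thm:old}, our result assumes $s\le t$. For $s>t$ the hypergraph $\cA_0$ satisfies any fixed lower bound on $\del_{r-s}^+$ once $n$ is large, but our argument does not address bounds which grow with $n$.

\end{document}
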